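# A short proof of the approximate capacity of the Gaussian ZS and ZZ networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohajer, Diggavi, Fragouli and Tse determined the capacity regions of two Gaussian two-hop networks, ZS and ZZ, to within $(1,3/2)$ and $(7/4,7/4)$ bits. We give a short proof of both results, for all channel gains, with the smaller gaps $(1/2,3/2)$ and $(1.26,1.26)$. All sixteen outer bounds follow from one inequality. Each inner bound follows by applying one single-hop lemma twice, with an explicit rate split.

## 1. The theorem

### Model

Logarithms are binary, $C(s)=\frac12\log(1+s)$, and $s^+=\max(s,0)$. Sources $S_1,S_2$ send independent uniform messages $W_1,W_2$ to destinations $D_1,D_2$ through causal relays $A,B$. All inputs have average power at most 1. All noises are independent, white and standard Gaussian. The first hop is the *Z hop with gains $(a,b,c)$*:
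$$y_A=\sqrt a\,x_1+\sqrt b\,x_2+z_A,\qquad y_B=\sqrt c\,x_2+z_B .$$
The second hop is one of
$$\begin{aligned}
\text{ZS:}\quad&y_1=\sqrt{a'}\,x_A+z_1,&&y_2=\sqrt{b'}\,x_A+\sqrt{c'}\,x_B+z_2,\\
\text{ZZ:}\quad&y_1=\sqrt{a'}\,x_A+\sqrt{b'}\,x_B+z_1,&&y_2=\sqrt{c'}\,x_B+z_2 .
\end{aligned}$$
In the notation of [1], $(a,b,c)=(g_{11},g_{12},g_{22})$, $a'=h_{11}$ and $c'=h_{22}$, while $b'$ is $h_{21}$ for ZS and $h_{12}$ for ZZ. Rates are *achievable* if they are a limit of rates attainable with vanishing error probability.

Put $\Gamma=(\sqrt{b'}+\sqrt{c'})^2$, and read a fraction with denominator zero as $+\infty$. Let $\mathcal R_{ZS}$ be the set of nonnegative pairs satisfying
$$\begin{array}{llll}
\text{S1}&R_1\le C(a)&\text{S6}&R_1+R_2\le C(a+b)+C(c')\\
\text{S2}&R_2\le C(b+c)&\text{S7}&R_1\le C(a')\\
\text{S3}&R_1+R_2\le C(a+b)+C(c/b)\quad&\text{S8}&R_2\le C(\Gamma)\\
\text{S4}&R_2\le C(b)+C(c')&\text{S9}&R_2\le C(c)+C(b')\\
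\text{S5}&R_1+R_2\le C(c)+C(a'+b')&\text{S10}&R_1+R_2\le C(\Gamma)+C(a'/b').
\end{array}$$
Let $\mathcal R_{ZZ}$ be the set of nonnegative pairs satisfying
$$\begin{array}{llll}
\text{Z1}&R_1\le C(a)\quad&\text{Z4}&R_2\le C(c')\\
\text{Z2}&R_2\le C(c)&\text{Z5}&R_1+R_2\le C(a+b)+C(c/b)+C(b')\\
\text{Z3}&R_1\le C(a')&\text{Z6}&R_1+R_2\le C(a'+b')+C(c'/b')+C(b).
\end{array}$$
Finally, let $\gamma=\frac12\log(\pi e/6)$ and $\delta=1+\gamma<1.26$.

**Theorem.** *For all nonnegative gains, the capacity regions of the two networks are contained in $\mathcal R_{ZS}$ and $\mathcal R_{ZZ}$ respectively. Moreover:*

1. *If $(R_1,R_2)\in\mathcal R_{ZS}$, then $\big((R_1-\frac12)^+,(R_2-\frac32)^+\big)$ is achievable in the ZS network.*
2. *If $(R_1,R_2)\in\mathcal R_{ZZ}$, then $\big((R_1-\delta)^+,(R_2-\delta)^+\big)$ is achievable in the ZZ network.*

### Previous work and what is new

With gaps $(1,3/2)$ and $(7/4,7/4)$, this is the main result of Mohajer, Diggavi, Fragouli and Tse [1, Theorems 2 and 4]. I know of no later simplification or improvement of the constants. The following comparison is with the arXiv version of [1].

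| | Proof in [1] | This proof |
|---|---|---|
| Outer bounds | sixteen derivations | one inequality and a table |
| ZS scheme | two hop lemmas, eleven auxiliary rates | one hop lemma, three routes |
| ZZ scheme | four gain regimes, each treated by corner points (one regime is written out) | one three-layer code |
| Joining the hops | Fourier–Motzkin elimination | one explicit minimum |
| Gains below 1 | separate reduction, sketched | covered by the same lemmas |

The shorter proof and the smaller gaps are new. Two observations drive the simplification. First, once the cross link carries a message of its own, both ZS hops are the same problem. Second, in a ZZ hop, one linear layer can carry both the bits to be added and the bits to be decoded separately, so the power allocation need not depend on the rates.

The ingredients are known. Interference neutralization and the side information used for Z5 and Z6 come from [1, 2]. Public/private splitting is from [3], and placing the private signal at the noise level is from [4]. The three-message Z channel was introduced in [5]. Lemma 2 is a form of compute-and-forward [6, 7], using the dithering and scaling of [8] and cubic shaping as in [9]; we prove it in full. Our converse is close in spirit to the generalized cut-set bound of [10].

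We use these elementary inequalities throughout, where $0<\alpha\le1$:
$$C(b+c)\le C(b)+C(c),\qquad C(b+c)\le C(b)+C(c/b),\qquad C(\alpha s)\ge C(s)+\tfrac12\log\alpha .\tag{1}$$

## 2. The outer bounds

Fix codes of length $n$ with vanishing error probability, so that signals are $n$-vectors. Write
$$\bar h(U\mid V)=\tfrac1n h(U\mid V)-\tfrac12\log 2\pi e .$$
For the link named $g$, let $\langle g\rangle$ be the signal on that link plus the noise of its receiver. For example, $\langle b\rangle=\sqrt b\,x_2+z_A$ and $\langle c\rangle=y_B$. An *observation* at a receiver is either its output or $\langle g\rangle$ for a link entering it.

Choose users $I\subseteq\{1,2\}$ and observations $O=(O_1,\dots,O_k)$ at distinct receivers. Let $K$ consist of the messages outside $I$ and the noises at all other receivers. If $(K,O)$ determines $y_i$ for every $i\in I$, then
$$\sum_{i\in I}R_i\le\sum_{j=1}^k\bar h(O_j\mid K,O_1,\dots,O_{j-1})+o(1).\tag{2}$$

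Indeed, Fano's inequality bounds $n\sum_I R_i$ by $h(O\mid K)-h(O\mid K,W_1,W_2)+o(n)$. Expand the subtracted term with the relay observations first. Each observation is then a known vector plus fresh noise, so this term equals $\frac{kn}2\log2\pi e$. The chain rule gives (2).

If $(K,O_1,\dots,O_{j-1})$ already determines $y_i$, we may also add $W_i$ to the conditioning in the $j$th term. This costs at most $\frac1nH(W_i\mid y_i)=o(1)$.

The Gaussian maximum-entropy bound says that $\bar h(U\mid V)\le\frac12\log\big(\frac1n\mathbb E\|U-\phi(V)\|^2\big)$ for every function $\phi$. It gives three estimates.

* **(a)** With $\phi=0$: $\bar h(\langle g\rangle)\le C(g)$, and in ZS, $\bar h(y_2)\le C(\Gamma)$.
* **(b)** With $\phi$ the mean or conditional mean: $\bar h(y_A)\le C(a+b)$, and in ZZ, $\bar h(y_1\mid\langle b\rangle)\le C(a'+b')$. In both cases the two inputs are independent. For the second case, given $\langle b\rangle$, the input $x_A$ is a function of $W_1$ and $x_B$ is a function of $(W_2,z_B)$, and these remain independent.
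* **(c)** If links $f,g$ leave the same transmitter, then $\phi(v)=\frac{\sqrt{fg}}{1+f}v$ gives
$$\bar h(\langle g\rangle\mid\langle f\rangle)\le C\big(g/(1+f)\big)=C(f+g)-C(f)\le C(g/f).$$

Now apply (2) to the lists below, taking $I$ to be the users in the bound. In each row, the channel equations and relay maps recover the required $y_i$ from $(K,O)$. Bound a term by (c) when another link from the same transmitter is known, and otherwise by (a) or (b). The last column shows how such a link becomes known before the final observation. Each arrow is a computation or a decoding step that may use $K$ and everything already known.

| Bound | Observations, in order | Deduction before the last one |
|---|---|---|
| S1, Z1 | $\langle a\rangle$ | |
| S7, Z3 | $\langle a'\rangle$ | |
| Z2 | $\langle c\rangle$ | |
| S8, Z4 | $y_2$ | |
| S2 | $\langle b\rangle,\langle c\rangle$ | |
| S4 | $\langle b\rangle,\langle c'\rangle$ | |
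| S5 | $\langle c\rangle,\langle b'\rangle,\langle a'\rangle$ | |
| S6 | $y_A,\langle c'\rangle$ | |
| S9 | $\langle c\rangle,\langle b'\rangle$ | |
| S3 | $y_A,\langle c\rangle$ | $y_A\to y_1\to W_1\to\langle b\rangle$ |
| Z5 | $y_A,\langle b'\rangle,\langle c\rangle$ | $(y_A,\langle b'\rangle)\to y_1\to W_1\to\langle b\rangle$ |
| S10 | $y_2,\langle a'\rangle$ | $y_2\to W_2\to y_B\to x_B\to\langle b'\rangle$ |
| Z6 | $\langle b\rangle,y_1,\langle c'\rangle$ | $y_1\to W_1\to y_A\to x_A\to\langle b'\rangle$ |

In row S10, the step from $W_2$ to $y_B$ uses $z_B$, which is part of $K$. This proves both outer bounds. ∎

## 3. Coding conventions

The only coding theorem we assume is the classical one for Gaussian codebooks [11, Chapter 4].

**(G)** Suppose messages are encoded with independent Gaussian codebooks and received with powers $P_j$ in independent white Gaussian noise of variance $N$. They can all be decoded if every nonempty set $J$ of positive-rate messages has total rate below $C(\sum_{j\in J}P_j/N)$. For a single message, the noise may be any independent vector $Z$ with $\|Z\|^2/n\to N$ in probability [12].

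The last statement holds because the nearest-neighbour error probability, averaged over codebooks, is an increasing function of $\|Z\|$ alone.

All error estimates below are averages over a random code and hold for each fixed choice of messages. Decoded and zero-rate layers can be subtracted, and undecoded layers act as independent noise.

We check only non-strict rate inequalities, since multiplying all rates by $1-\varepsilon$ makes the relevant ones strict. The slack also absorbs the rounding of bit lengths and a small reduction in power. By the law of large numbers, inputs that then exceed the power limit are rare and can be replaced by zero. Averaging yields a deterministic code. Relays forward with a delay of one block, which costs no rate in the limit.

For a single Z hop with gains $(a,b,c)$, we number the senders and receivers so that
$$Y_1=\sqrt a\,X_1+\sqrt b\,X_2+Z_1,\qquad Y_2=\sqrt c\,X_2+Z_2 .$$

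## 4. The ZS network

Consider three messages on a Z hop. For $i=1,2$, message $i$ goes from sender $i$ to receiver $i$. Message 0 goes from sender 2 to receiver 1. Write $\check r=(r-\frac12)^+$.

**Lemma 1.** *The rates $\check r_0,\check r_1,\check r_2$ are achievable whenever $r_0,r_1,r_2\ge0$ satisfy*
$$\begin{array}{ll}
r_1\le C(a),&r_2\le C(c),\\
r_0\le C(b),&r_0+r_2\le C(b)+C(c/b),\\
r_0+r_1\le C(a+b),\qquad&r_0+r_1+r_2\le C(a+b)+C(c/b).
\end{array}$$

*Proof.* All codebooks are Gaussian, and sender 1 uses full power. By (1), $\check r_1\le C(a/2)$.

*Case $b\le1$.* Here $\check r_0=0$. Sender 2 sends message 2 at full power, and receiver 1 treats it as noise.

*Case $1<b\le c$.* Sender 2 puts as much of message 2 as possible, up to rate $C(c/b)$, in a private codeword of power $1/b$. Everything else goes in a public codeword of power $1-1/b$. The public rate is at most $\check w$, where $w=r_0+(r_2-C(c/b))^+$. By hypothesis $w\le C(b)$ and $r_1+w\le C(a+b)$, so
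$$\check w\le C\Big(\frac{b-1}2\Big),\qquad \check r_1+\check w\le C\Big(\frac{a+b-1}2\Big).$$
Receiver 1 therefore decodes message 1 and the public codeword in noise of variance 2. Receiver 2 sees the public codeword at signal-to-noise ratio $(b-1)/(1+b/c)\ge(b-1)/2$. It decodes that codeword and then the private one.

*Case $b>c$.* Now $C(c/b)\le\frac12$, so
$$r_0+r_2\le C(b)+\tfrac12,\qquad r_0+r_1+r_2\le C(a+b)+\tfrac12.\tag{3}$$
Give power $\alpha=2^{-2r_2}$ to message 0 and power $1-\alpha$ to message 2. Since $\alpha(1+c)\ge1$, we have $1+\alpha c\le2\alpha(1+c)$. Hence $\check r_2\le C(c)-C(\alpha c)$, and receiver 2 decodes message 2 treating message 0 as noise.

Receiver 1 decodes all three messages. We check (G) using (1) and (3), noting that each positive rate has been reduced by exactly $\frac12$.

| $J$ | Upper bound on the total rate |
|---|---|
| $\{1\}$ | $C(a)$ |
| $\{2\}$ | $C(c)-C(\alpha c)\le C((1-\alpha)b)$ |
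| $\{0\}$ | $C(b)-r_2\le C(\alpha b)$ |
| $\{0,1\}$ | $C(a+b)-r_2\le C(a+\alpha b)$ |
| $\{0,2\}$ | $C(b)$ |
| $\{1,2\}$ | $C(a+b)-\frac12\le C(a+(1-\alpha)b)$, since $\check r_2>0$ gives $\alpha<\frac12$ |
| $\{0,1,2\}$ | $C(a+b)$ |

All conditions of (G) hold. ∎

**Proof of part 1.** If $R_2\le\frac12$, user 1 transmits alone through $A$. Otherwise set
$$R=R_2-\tfrac12,\qquad v=\min\{R,C(c),C(c')\},\qquad u=R-v .$$
User 1 sends at rate $\check R_1$ through $A$. User 2 sends at rate $\check u$ through $A$ and at rate $\check v$ through $B$. The relays decode and forward. As $\check u+\check v\ge(R_2-\frac32)^+$, it suffices to check Lemma 1 on each hop.

On the first hop, $(r_0,r_1,r_2)=(u,R_1,v)$. The second hop is also a Z hop: its senders are $(B,A)$, its receivers are $(D_2,D_1)$, and its gains are $(c',b',a')$. There $(r_0,r_1,r_2)=(u,v,R_1)$.

Since $C(\Gamma)\le C(b'+c')+\frac12$, bounds S8 and S10 give
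$$R\le C(b'+c'),\qquad R_1+R\le C(b'+c')+C(a'/b').\tag{4}$$
The eight hypotheses that involve only $R_1$, $v$ and $u+v=R$ follow from S1–S3, S7, (1), (4) and the definition of $v$. The other four are listed below. If $u=0$, they follow from S1, S7 and (1). If $u>0$, subtract $v$ from the indicated bound and use (1).

| Hypothesis | If $v=C(c)$ | If $v=C(c')$ |
|---|---|---|
| $u\le C(b)$ | S2 | S4 |
| $u\le C(b')$ | S9 | (4) |
| $R_1+u\le C(a+b)$ | S3 | S6 |
| $R_1+u\le C(b')+C(a'/b')$ | S5 | (4) |

The entry S3 needs $C(c/b)\le C(c)$. In that column S2 gives $0<u\le C(b)-\frac12$, so $b>1$, as required. ∎

## 5. The ZZ network

### Decoding a sum

Let $Q=[-\frac12,\frac12)^n$. Choose $\theta_1,\theta_2,\theta_3,d_1,d_2$ independently and uniformly in $Q$, and reveal them to everyone. For $s\in\mathbb Z^3$, let $s\cdot\theta$ be the corresponding integer combination of $\theta_1,\theta_2,\theta_3$. Sender $i$ encodes $s_i\in\mathbb Z^3$ as
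$$V_i=(s_i\cdot\theta+d_i)\bmod\mathbb Z^n\ \in Q .$$
Because of the dithers $d_i$, the vectors $V_1,V_2$ are uniform on $Q$ and independent of each other and of $\theta$. Their coordinates have variance $1/12$.

**Lemma 2.** *Suppose $j\in\{1,2\}$ senders are heard as $Y=\sqrt{12P}\sum_iV_i+Z$, where $P>0$ and $Z$ is independent white Gaussian noise of variance $N$. Suppose $s=\sum_is_i$ lies in a known set of size $O(2^{n\rho})$. Then $s$ can be recovered with vanishing error probability if*
$$\rho<\tfrac12\log\Big(\frac1j+\frac PN\Big)-\gamma .$$

*Proof.* Put $\tilde Y=\frac{jP}{jP+N}\,Y/\sqrt{12P}$ and $E=\tilde Y-\sum_iV_i$. Then $E$ is independent of $\theta$, and its coordinates are i.i.d. with mean zero and variance
$$\nu=\frac1{12\,(1/j+P/N)} .$$
Fix $\nu'>\nu$, and let $\mathcal B$ be the ball of radius $\sqrt{n\nu'}$ about the origin. Accept a candidate $s'$ if
$$\tilde Y-\sum_id_i-s'\cdot\theta\in\mathcal B+\mathbb Z^n .$$
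Modulo $\mathbb Z^n$, the left side is $E+(s-s')\cdot\theta$. So $s$ is accepted with probability tending to 1.

A nonzero integer multiple of a uniform point of $\mathbb R^n/\mathbb Z^n$ is uniform. Each $s'\ne s$ is therefore accepted with probability at most $\operatorname{vol}\mathcal B\le(2\pi e\nu')^{n/2}$. The hypothesis reads $\rho<-\frac12\log(2\pi e\nu)$, so the union bound finishes the proof for $\nu'$ close to $\nu$. ∎

### One hop

Regard a message of rate $R$ as an integer with $nR$ binary digits.

**Lemma 3.** *On a Z hop, suppose that*
$$0<R_1\le C(a)-\delta,\qquad 0<R_2\le C(c)-\delta,\qquad 0\le r\le\min\{R_1,R_2,(C(b)-\delta)^+\},$$
$$R_1+R_2-r\le C(a+b)+C(c/b)-\delta.\tag{5}$$
*If sender $i$ holds a message $w_i$ of rate $R_i$, then receiver 1 can recover $w_1+(w_2\bmod2^{nr})$ while receiver 2 recovers $w_2$.*

*Proof.* If $b\le1$, then $r=0$ and it suffices to treat interference as noise. Assume $b>1$.

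*Public bits.* Let $q=C(c)-C(c/b)$, so that $2^{2q}=b(1+c)/(b+c)$. This quantity is at most $b$. It is at least $(1+c)/2$ if $c\le b$, and at least $(1+b)/2$ if $c\ge b$. Thus
$$\min\{C(b),C(c)\}-\tfrac12\le q\le C(b-1).\tag{6}$$
Set $u=\max\{r,\,R_2-C(c/b)\}$. Call all of $w_1$ and the lowest $nu$ bits of $w_2$ *public*. The other bits of $w_2$ are *private* and have rate at most $C(c/b)$. For either value of the maximum, the hypotheses and (6) give
$$u\le(q-\tfrac12-\gamma)^+,\qquad R_1+u-r\le C(a+b)-\delta.\tag{7}$$

*The code.* Let $m=\min\{a,b-1\}$ and $\Delta=|a-(b-1)|$. Call sender 1 *strong* if $a\ge b-1$, and sender 2 strong otherwise. The other sender is *weak*. The inputs are defined by
$$\begin{aligned}
\sqrt a\,X_1&=\sqrt{a-m}\;T+\sqrt{12m}\;V_1,\\
\sqrt b\,X_2&=\sqrt{b-1-m}\;T+\sqrt{12m}\;V_2+U,
\end{aligned}$$
where $T$ and $U$ come from independent unit-power Gaussian codebooks. Both inputs have power 1, and the weak sender's coefficient of $T$ is zero. The codeword $U$ carries the private bits. Put
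$$t=C\Big(\frac\Delta{2m+2}\Big)=C(a+b)-C(m)-\tfrac12,\qquad k=\big(C(m)-\tfrac12-\gamma\big)^+ .$$

Let $L$ and $\ell$ be the public rates of the strong and weak senders. These are $R_1$ and $u$ in some order. The strong sender puts its highest $n\min\{L,t\}$ public bits in $T$.

Let $\omega=\min\{r,(L-t)^+\}$, which is at most $\ell$. Sender $i$ divides its remaining public bits into the lowest $n\omega$ bits, forming an integer $\xi_i$, and the rest, forming an integer $\eta_i$. The vectors $V_1,V_2$ encode
$$s_1=(\xi_1,\eta_1,0),\qquad s_2=(\xi_2,0,\eta_2).$$

*Receiver 1.* It decodes $T$ in noise of variance $2m+2$ and subtracts it. The vector $s_1+s_2=(\xi_1+\xi_2,\eta_1,\eta_2)$ has $O(2^{n\rho})$ possible values, where
$$\rho=\ell+(L-t)^+-\omega=\max\{\ell,\ R_1+u-r-t\}.$$
The second entry is at most $k$ by (7). So is the first. If sender 1 is weak, then $m=a$ and $\ell=R_1\le C(a)-\delta\le k$. If sender 2 is weak, then $m=b-1$ and $\ell=u\le k$ by (6) and (7).

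Lemma 2 with $(j,P,N)=(2,m,2)$ now recovers $s_1+s_2$. Receiver 1 thus knows the sum of the lowest $n\omega$-bit parts of the two messages, and it knows every other public bit. As $\omega\le r\le u$, it can compute $w_1+(w_2\bmod2^{nr})$.

*Receiver 2.* After scaling, it sees $\sqrt b\,X_2$ in noise of variance $\beta=b/c$. It decodes and subtracts $T$ (if present), then $V_2$, then $U$. By (G) and Lemma 2 with $j=1$, these layers support the rates $\tau$, $(\sigma-\gamma)^+$ and $C(c/b)$, where
$$\tau=C\Big(\frac{b-1-m}{m+1+\beta}\Big),\qquad\sigma=C\Big(\frac m{1+\beta}\Big),\qquad\tau+\sigma=q .$$
The private rate fits by construction. If sender 2 is weak, then $\sigma=q$, and (7) gives $u\le(\sigma-\gamma)^+$.

If sender 2 is strong, then $b-1-m=\Delta$, so $\tau\le t+\frac12$. By (7), the rate of $V_2$ satisfies $(u-t)^+\le(\sigma-\gamma)^+$. It remains to show that the rate $\min\{u,t\}$ of $T$ is at most $\tau$. If $\beta\le m+1$, then $t\le\tau$. Otherwise $\sigma<\frac12$, and (7) gives $u\le\tau$. ∎

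### Two hops

**Proof of part 2.** Subtract $\delta$ from both coordinates of the given pair, and call the result $(R_1,R_2)$. If one coordinate is nonpositive, the other user transmits alone through its own relay. Otherwise set
$$r=\min\{R_1,\ R_2,\ (C(b)-\delta)^+,\ (C(b')-\delta)^+\}.$$
Lemma 3 applies to the first hop once we check (5). We do so according to which term attains the minimum, using $C(c)\le C(b)+C(c/b)$.

| Minimum | Upper bound on $R_1+R_2-r+\delta$ | Source |
|---|---|---|
| $R_1$ | $C(c)$ | Z2 |
| $R_2$ | $C(a)$ | Z1 |
| $(C(b)-\delta)^+$ | $C(a)+C(c)-C(b)$ | Z1, Z2 |
| $(C(b')-\delta)^+$ | $C(a+b)+C(c/b)$ | Z5 |

Each entry is at most $C(a+b)+C(c/b)$, so (5) holds. Exchanging primed and unprimed gains shows that Lemma 3 applies to the second hop with the same $r$.

After the first hop, $A$ forwards $w_1'=w_1+(w_2\bmod2^{nr})$, reduced modulo $2^{nR_1}$. Relay $B$ forwards the bitwise complement $w_2'$ of $w_2$. Then $D_2$ recovers $w_2'$, and hence $w_2$. Destination $D_1$ recovers
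$$w_1'+(w_2'\bmod2^{nr})\equiv w_1+2^{nr}-1\pmod{2^{nR_1}},$$
and hence $w_1$. This completes the proof of the theorem. ∎

## 6. Two by-products

Neither is needed for the theorem.

**A one-bit gap for ZZ.** There are lattices $\Lambda$ of covolume 1 whose Voronoi cell has second moment per dimension $G$ arbitrarily close to $1/(2\pi e)$ [13]. In Section 5, replace $\mathbb Z^n$ by a product of copies of a fixed such $\Lambda$, replace $Q$ by its Voronoi cell, and replace $12$ by $1/G$. The proof is unchanged, except that the law of large numbers is applied to blocks of coordinates. Now $\gamma=\frac12\log(2\pi eG)$ is arbitrarily small. Since the capacity region is closed, part 2 holds with $\delta=1$.

**The deterministic networks.** In the linear deterministic model, a link of integer gain $g$ delivers the top $g$ input bits to the lowest $g$ levels of its receiver, and signals add modulo 2. Theorems 1 and 3 of [1] state that the capacity regions are exactly S1–S10 and Z1–Z6 under the substitutions
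$$C(g)\mapsto g,\qquad C(f+g)\mapsto\max(f,g),\qquad C(\Gamma)\mapsto\max(b',c'),\qquad C(g/f)\mapsto(g-f)^+ .$$
Our argument proves these too. In Section 2, delete the noises and take $\bar h=H/n$. The estimates follow by counting bits.

For achievability, sender 2 has $(c-b)^+$ private levels, heard only by receiver 2. If it also uses its top $w\le b$ levels, sender 1 keeps $\min\{a,\max(a,b)-w\}$ levels free of interference. We pool levels over $n$ channel uses to allow fractional rates.

* Lemma 1 holds without loss. Take $w=r_0+(r_2-(c-b)^+)^+$, and put the public part of message 2 highest, where receiver 2 hears it. At least $r_1$ levels remain free.
* Lemma 3 holds with $\delta=0$ and bitwise addition. Take $w=u=\max\{r,R_2-(c-b)^+\}\le\min(b,c)$. At least $R_1-r$ of sender 1's $a\ge R_1$ levels remain free, so at most $r$ levels need be shared. On each shared level, both senders place bits of the same index among their lowest $nr$.

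The first two inequalities of (1) survive the substitutions, and $(c-b)^+\le c$ always holds. So the hops join as before, with $R=R_2$ for ZS and with $B$ forwarding $w_2$ unchanged for ZZ.
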